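# A short proof of the uniqueness of constructible models in continuous logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson proved that any two constructible models of a complete continuous first-order theory, in a language of any size, are isomorphic. We give a short proof from first principles. The main lemma says that minimizing a definable predicate over the automorphisms fixing a suitable subset of the model again gives a definable predicate. Each back-and-forth step is then a single use of elementarity. The same argument gives approximate homogeneity and allows constructions by countable blocks.

## 1. Introduction

We use continuous logic as in [3]. In particular, models are complete metric spaces. For a finite tuple $b$, the type $\operatorname{tp}(b/C)$ is *atomic* if its *distance predicate*
$$D(x)=\inf\{d(x,b') : b'\equiv_C b\},$$
computed in the monster model, is $C$-definable. A model is *constructible* if it has an enumeration $(m_\beta)_{\beta<\alpha}$ in which each $m_\beta$ has atomic type over its predecessors.

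**Theorem** (Hanson [5, Theorem 3.4]). *Any two constructible models of a complete continuous first-order theory are isomorphic.*

There is no restriction on the language, the theory or the lengths of the constructions. The version over a parameter set follows by naming the parameters.

**Previous work.** In discrete logic the theorem is due to Ressayre; see [1, Section X.3] or [6, Chapter 10]. In continuous logic, the uniqueness of separable atomic models of a countable theory is in [3, Section 12]. Ressayre's argument does not transfer directly. A distance predicate may need infinitely many parameters, and $\operatorname{tp}(ab)$ can be atomic when $\operatorname{tp}(a/b)$ is not.

To my knowledge, Hanson's is the only earlier proof of the theorem. It uses eleven lemmas and a proposition, and extends a partial isomorphism in four steps:

1. A simultaneous Löwenheim–Skolem construction produces "self-sufficient" separable pieces of the two models, over matching countable bases and in a common countable sublanguage.
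2. The pieces are shown to be prime in that sublanguage. They are therefore isomorphic by the continuous version of Vaught's theorem [3, Corollary 12.9].
3. This isomorphism is lifted to the full language.
4. It is amalgamated with the given partial isomorphism by a calculus of weak orthogonality.

**What is new.** We give a proof that needs none of these four steps. It works in the full language and over the whole domain of the given map. It does not use omitting types, prime models, the separable uniqueness theorem, or even the fact that atomic types are realized in models. Beyond the existence of a monster model, it needs only the two elementary facts proved in Section 2.

The simplification comes from expressing atomicity over $A$ through the operator $E_A$ that minimizes a predicate over the automorphisms fixing $A$. Transitivity of atomicity becomes the identity $E_A=E_AE_C$ for $A\subseteq C$. The back-and-forth condition becomes a single inequality $E_AP<1$, so no chosen point is ever moved and no errors have to be summed. Section 4 records two strengthenings that are not stated in [5].

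**Borrowed ideas.** The use of sets closed under supports is Ressayre's. Lemma 1 is a classical step, which in continuous logic is the content of [5, Proposition 1.7]; we prove it directly. Replacing finite partial maps by strict distance constraints is an idea from Ben Yaacov's treatment of Fraïssé limits [2]. Sequences that revisit their points, with growing weights on the coordinates, appear in [4].

## 2. Conventions and two elementary facts

Let $M$ and $N$ be constructible models of a complete theory. Regard them as elementary substructures of a monster model $\mathfrak C$, that is, a $\kappa$-saturated and strongly $\kappa$-homogeneous model for a sufficiently large $\kappa$ [3, Section 7]. Write $G_A$ for the group of automorphisms of $\mathfrak C$ fixing $A$ pointwise. For the sets and tuples considered here, $b\equiv_A b'$ holds exactly when $b'\in G_Ab$. We write $\overline X$ for the metric closure of a set $X$, and finite tuples carry the maximum metric.

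Formulas may take values in any bounded real interval, which is only a rescaling. An *$A$-definable predicate* is a uniform limit of formulas with parameters in $A$, viewed as functions on $\mathfrak C^n$. Such a predicate is $G_A$-invariant and is definable over a countable subset of $A$.

**Fact A.** *An $N$-definable predicate has the same infimum on $N$ as on $\mathfrak C$. The same holds for $M$.*

*Proof.* For formulas this is elementarity, and it passes to uniform limits. ∎

The second fact is the usual quantification over a definable set [3, Section 9].

**Fact B.** *If $\operatorname{tp}(b/C)$ is atomic and $\varphi(x,\bar z)$ is a formula over $C$, then $Q(\bar z)=\inf_{b'\equiv_C b}\varphi(b',\bar z)$ is $C$-definable.*

*Proof.* Assume $0\le\varphi\le1$, and let $D$ be the distance predicate. The predicates
$$Q_k(\bar z)=\inf_x\big(\varphi(x,\bar z)+kD(x)\big)$$
are $C$-definable, and $Q_k\le Q\le 1$. An $x$ with $D(x)\ge 1/k$ contributes a value at least $1$. Every other $x$ is within $1/k$ of some $b'\equiv_C b$. Since $\varphi$ is uniformly continuous, $Q_k\to Q$ uniformly. ∎

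## 3. The proof

Fix a construction $(m_\beta)_{\beta<\alpha}$ of $M$, deleting any repeated terms, and put $M_\beta=\{m_\gamma:\gamma<\beta\}$. For each $\beta$ choose a countable *support* $S(m_\beta)\subseteq M_\beta$ over which the distance predicate of $\operatorname{tp}(m_\beta/M_\beta)$ is definable. An automorphism fixing the support preserves the zero set of this predicate, so
$$\sigma m_\beta\equiv_{M_\beta}m_\beta\qquad\text{for all }\sigma\in G_{S(m_\beta)}. \tag{1}$$

Call $A\subseteq M$ *support-closed* if $S(a)\subseteq A$ for all $a\in A$. Call $A$ *good* if it has a metrically dense support-closed subset. Any union of good sets is good.

Make the same choices and definitions for $N$. Lemmas 1 and 2 apply to both models.

**Lemma 1.** *If $A\subseteq M$ is support-closed and $b=m_\beta\notin A$, then $\operatorname{tp}(b/A\cup M_\beta)$ has the same realizations as $\operatorname{tp}(b/M_\beta)$. In particular, it is atomic.*

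*Proof.* Let $b'\equiv_{M_\beta}b$, and put $B_\gamma=M_\beta\cup(A\cap M_\gamma)$. We show that $b'\equiv_{B_\gamma}b$ by induction on $\gamma\le\alpha$. The case $\gamma=\alpha$ is the lemma.

The zero and limit stages are immediate. If $B_{\gamma+1}\ne B_\gamma$, then $B_{\gamma+1}=B_\gamma\cup\{a\}$, where $a=m_\gamma\in A$ and $\gamma>\beta$. By induction there is $\sigma\in G_{B_\gamma}$ with $\sigma b'=b$. Since $S(a)\subseteq A\cap M_\gamma\subseteq B_\gamma$, (1) gives $\sigma a\equiv_{M_\gamma}a$. As $M_\gamma$ contains $B_\gamma$ and $b$,
$$(b',a)\equiv_{B_\gamma}(b,\sigma a)\equiv_{B_\gamma}(b,a).$$
Thus $b'\equiv_{B_{\gamma+1}}b$. ∎

For a bounded function $P\colon\mathfrak C^n\to\mathbb R$, define
$$(E_AP)(\bar z)=\inf_{\sigma\in G_A}P(\sigma\bar z).$$
The operator $E_A$ does not increase uniform distances. If $A\subseteq C$, then $G_C$ is a subgroup of $G_A$, so $E_AP=E_A(E_CP)$.

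**Lemma 2.** *If $A\subseteq M$ is good and $P$ is an $M$-definable predicate, then $E_AP$ is $A$-definable.*

*Proof.* Passing to a dense subset of $A$ does not change $G_A$, so assume that $A$ is support-closed. We prove the claim for all $(A\cup M_\beta)$-definable $P$, by induction on $\beta\le\alpha$.

Since $E_A$ preserves uniform limits, at each stage it suffices to treat formulas. This settles limit stages, because a formula has finitely many parameters. For $\beta=0$ we have $E_AP=P$.

To pass from $\beta$ to $\beta+1$, put $C=A\cup M_\beta$ and $b=m_\beta$. We may assume that $b\notin A$. Write $P(\bar z)=\varphi(b,\bar z)$, with $\varphi$ a formula over $C$. Then
$$(E_CP)(\bar z)=\inf_{\tau\in G_C}\varphi(\tau^{-1}b,\bar z)=\inf_{b'\equiv_C b}\varphi(b',\bar z),$$
which is $C$-definable by Lemma 1 and Fact B. By the induction hypothesis, $E_AP=E_A(E_CP)$ is $A$-definable. ∎

A *good map* is an elementary bijection from a good subset of $M$ onto a good subset of $N$.

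**Lemma 3.** *Let $a\in M$ and $b\in N$. Every good map $f$ extends to a good map with $a$ in its domain and $b$ in its range.*

*Proof.* Move $M$, together with its construction, its supports and $a$, by an automorphism of $\mathfrak C$ extending $f$. We may then assume that $f$ is the identity on a set $A$ that is good in both $M$ and $N$.

We choose $a_0,a_1,\ldots\in M$ and $b_0,b_1,\ldots\in N$ so that, for every $n$,
$$\text{some }\sigma\in G_A\text{ satisfies }\ d(a_i,\sigma b_i)<2^{-i}\ \text{ for all }i<n. \tag{$*_n$}$$
Condition $(*_0)$ is trivial.

*One step.* Suppose that $\sigma$ witnesses $(*_n)$, and let $a_n\in M$ be arbitrary. Put
$$P(z_0,\dots,z_n)=\max_{i\le n}2^i\,d(a_i,z_i),\qquad Q(z)=(E_AP)(b_0,\dots,b_{n-1},z).$$
By Lemma 2, $Q$ is $N$-definable. Since $Q(\sigma^{-1}a_n)<1$, Fact A gives $b_n\in N$ with $Q(b_n)<1$. This inequality is exactly $(*_{n+1})$.

The condition is symmetric in the two models, because $d(a_i,\sigma b_i)=d(b_i,\sigma^{-1}a_i)$. So we may instead prescribe $b_n\in N$ and find $a_n\in M$.

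*The schedule.* We prescribe $a_n$ for even $n$ and $b_n$ for odd $n$, starting with $a_0=a$ and $b_1=b$. The infinite sets $I_i=\{2^{i+1}(2k+1):k<\omega\}$, for $i<\omega$, partition the positive even integers, and $\min I_i>i$. As $n$ runs through $I_i$, let $a_n$ run through the countable set $S(a_i)\cup\{a_i\}$, and let $b_{n+1}$ run through $S(b_i)\cup\{b_i\}$, with repetitions allowed.

Then $X=\{a_n:n<\omega\}$ and $Y=\{b_n:n<\omega\}$ are support-closed. Every term of either sequence occurs again later, and hence infinitely often.

*The limit.* By the conditions $(*_n)$, the set
$$\operatorname{tp}\big((b_i)_{i<\omega}/A\big)\ \cup\ \{d(a_i,z_i)\le2^{-i}:i<\omega\}$$
of conditions in the variables $(z_i)_{i<\omega}$ is finitely satisfiable. By saturation and homogeneity, a single $\sigma\in G_A$ satisfies $d(a_i,\sigma b_i)\le2^{-i}$ for all $i$.

Since every term occurs infinitely often, $X\subseteq\overline{\sigma Y}$ and $\sigma Y\subseteq\overline X$. Hence $\sigma^{-1}$ maps $A\cup\overline X$ onto $A\cup\overline Y$. These sets lie in $M$ and $N$ respectively, because models are complete, and each is a union of two good sets. The restriction of $\sigma^{-1}$ to $A\cup\overline X$ is the required map. ∎

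**Proof of the Theorem.** The empty map is good, and the union of a chain of good maps is good. By Zorn's lemma, every good map extends to a maximal one. By Lemma 3, a maximal good map has domain $M$ and range $N$, so it is an isomorphism. ∎

## 4. Two strengthenings

The first says that the isomorphism can be approximately prescribed on a finite tuple. Taking $M=N$ shows that constructible models are approximately homogeneous.

**Corollary 4.** *Let $M$ and $N$ be constructible models of a complete theory. Suppose that $(a_i)_{i<r}$ in $M$ and $(b_i)_{i<r}$ in $N$ are finite tuples of the same type, and let $\varepsilon>0$. Then some isomorphism $h\colon M\to N$ satisfies $d(ha_i,b_i)\le\varepsilon$ for all $i<r$.*

*Proof.* Run the proof of Lemma 3 with $A=\varnothing$, with tolerances $\varepsilon2^{-i}$, and with the corresponding weights $2^i/\varepsilon$ in $P$. Use the given tuples as the first $r$ terms, and postpone every prescription in the schedule by $r$ stages. Condition $(*_r)$ holds because the tuples have the same type. The resulting good map sends each $a_i$ to within $\varepsilon$ of $b_i$. Extend it to a maximal good map. ∎

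The second allows a construction to add countably many elements at a time, whereas [5] requires singletons.

**Corollary 5.** *The Theorem and Corollary 4 remain true if constructibility of each model is weakened to the following condition. The model is a disjoint union of countable blocks $K_\beta$, for $\beta<\alpha$, and every finite tuple of distinct elements of $K_\beta$ has atomic type over $M_\beta=\bigcup_{\gamma<\beta}K_\gamma$.*

*Proof.* Choose a countable $S_\beta\subseteq M_\beta$ over which the countably many distance predicates for $K_\beta$ are definable. Put $S(a)=S_\beta\cup K_\beta$ for $a\in K_\beta$, so that support-closed sets are unions of blocks.

Let $m_\beta$ now denote a tuple enumerating $K_\beta$ without repetition. Applying the distance predicates to its finite subtuples shows that $\sigma m_\beta\equiv_{M_\beta}m_\beta$ for all $\sigma\in G_{S_\beta}$. With this in place of (1), the proof of Lemma 1 applies with $a$ and $b$ enumerating blocks. It shows that if $A$ is support-closed and disjoint from $K_\beta$, then $m_\beta$ has the same orbit under $G_{M_\beta}$ as under $G_{A\cup M_\beta}$. The same is then true of each finite subtuple, whose type over $A\cup M_\beta$ is therefore atomic.

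In the successor step of Lemma 2, take $b$ to be the finite tuple of parameters from $K_\beta$ that occur in the formula. The remaining arguments use only Lemma 2 and the countability of supports. ∎

Corollary 5 also contains the uniqueness of separable atomic models, in any language. Take $K_0$ to be a countable dense set, and let every other point $b$ form its own block. The distance predicate for that block is $d(x,b)$, which is $K_0$-definable.
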